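\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{plain}
\newtheorem*{thmovals}{Theorem \ref{thm:main}}
\newtheorem*{thmnests}{Theorem \ref{thm:nests}}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\CP}{\mathbf{CP}}
\newcommand{\RP}{\mathbf{RP}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{An Arnold-type inequality with the sharp constant for banded ovals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}\begin{minipage}{.89\textwidth}
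\textbf{We attach to a plane algebraic curve of degree $m$ and a pencil of lines a
positive measure of mass $(m-1)(m-2)$. A non-empty oval uses up almost six units of this
mass when it is banded, that is, when its complexification runs parallel to that of an
inner oval. This bounds the number of banded ovals by about $m^2/6$, against $m^2/4$ in
the inequalities of Arnold, Zvonilov and Viro--Zvonilov, and $M$-curves show that $1/6$
cannot be lowered. We also obtain the sharp asymptotic bound for banded nests of any
depth. The case of arbitrary ovals is left open.}
\end{minipage}\end{center}
{\renewcommand{\thefootnote}{}\footnotetext{\textit{MSC2020:} primary 14P25;
secondary 14H50, 31A05.}}
\bigskip

How many non-empty ovals can a nonsingular real plane curve of degree $m$ have? The known
upper bounds are those of V.~Arnold \cite{Arn71} in even degree and of V.~Zvonilov
\cite{Zvo79} in odd degree. O.~Viro and V.~Zvonilov \cite{VZ92} and A.~Saint-Criq
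\cite{SC} proved versions of the latter for flexible curves. All four come from the
signature of a branched cover, and all four are asymptotic to $m^2/4$. In the other
direction, A.~Wiman \cite{Wim23} obtained about $m^2/8$ non-empty ovals by perturbing the
square of an $M$-curve. S.~Orevkov \cite{Ore12} iterated this construction, which leads to
$m^2/6$. As far as we know, the gap between $1/6$ and $1/4$ has not been narrowed since.

In this paper, we show that $1/6$ is the right constant for a class of ovals which includes
all the non-empty ovals of these examples. Project the curve from a real point. Roughly
speaking, an oval is \emph{$\eps$-banded} if, around two of its vertical tangents, the
complex curve has a sheet coming from this oval and a sheet coming from an inner oval which
run side by side. The number $\eps$ measures how close they are; see
Definition~\ref{def:banded}. We prove the following.

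\begin{thmovals}
Let $C$ be a nonsingular real plane curve of degree $m$, and let $0<\eps\le1/20$. An
$\eps$-banded family of ovals of $C$ has at most
$$\frac{1}{1-8\eps}\cdot\frac{(m-1)(m-2)}{6}$$
members.
\end{thmovals}

The range of $\eps$ does not depend on $m$, and the constant is below $1/4$ as soon as
$\eps<1/24$. For every $\eps$ and every $m=2^n$, there is an $M$-curve with an
$\eps$-banded family of $(m-1)(m-2)/6-(m-n-1)$ ovals (Theorem~\ref{thm:sharp}). For nests
of a fixed depth, no small parameter is needed.

\begin{thmnests}
A banded family of nests of depth $a$ on a nonsingular real plane curve of degree $m$ has
at most $m(m-a)/(2a^2)$ members.
\end{thmnests}

This is also asymptotically sharp. Its leading term is that of Harnack's bound for $a=1$.
For $a=2$ it is that of one of Arnold's two inequalities, but the even and the odd nests are
now counted together. For larger $a$ it decays like $1/a^2$, whereas the signature bounds
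decay like $1/a$. The classical consequences of B\'ezout's theorem do not help here, as they
impose nothing on nests of depth well below $m/6$ \cite[Lemma 8]{OK00}.

These results fall short of answering the opening question. We were not able to remove the
hypothesis, and for arbitrary ovals the best upper bound remains $m^2/4$. We expect that both
inequalities hold in general (Conjecture~\ref{conj}).

In Section~\ref{sec:prelim}, we define bands and banded ovals. In Section~\ref{sec:measure},
we construct the measure. In Section~\ref{sec:proof}, we estimate the mass of a band and
prove both inequalities. In Section~\ref{sec:sharp}, we check that they are sharp. In
Section~\ref{sec:further}, we compare them with the classical bounds, state what remains
open, and show that flexible curves on a hyperboloid need not obey B\'ezout's theorem.

\section{Preliminaries}\label{sec:prelim}

Throughout, $C\subset\CP^2$ is a nonsingular algebraic curve of degree $m\ge2$, and $P$ is a
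point outside $C$. A \emph{chart} is a system of affine coordinates $(x,y)$ on the complement
of a line through $P$, in which the other lines through $P$ are the vertical lines
$x=\mathrm{const}$. When $C$ is real, we take $P$ and all charts to be real. Two charts are
related by
\begin{equation}\label{eq:chart}
\tilde x=\frac{\alpha x+\beta}{\gamma x+\delta},\qquad
\tilde y=\frac{\lambda y+\kappa x+\nu}{\gamma x+\delta}.
\end{equation}
We denote by $R$ the ramification divisor of the projection of $C$ from $P$, and we also view
it as a measure on $C$. Its degree is $m(m-1)$. The \emph{neighbors} of a point $p\in C$ are
the $m-1$ other points of $C$ on the vertical line through $p$, counted with multiplicity.
Distances on a vertical line are measured with the coordinate $y$.

\subsection*{Bands and banded ovals}

\begin{definition}\label{def:band}
Fix a chart, and let $\Omega$ be a closed topological disc with smooth boundary in the
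$x$-line. A \emph{band of order $a$} over $\Omega$ is a set of $a$ connected components
$A_1,\dots,A_a$ of $C\cap x^{-1}(\Omega)$, called its \emph{layers}, such that the following
hold.
\begin{enumerate}[label=(\roman*),leftmargin=21pt]
\item Each map $x:A_i\to\Omega$ has degree two and is unramified over $\partial\Omega$.
\item Over each point of $\partial\Omega$, the $2a$ points of the band form two groups, each
containing one point of every layer. Each of these points is strictly closer to the other
members of its group than to any of its remaining neighbors.
\end{enumerate}
\end{definition}

Given $(x,y)\in A_i$, we write $(x,y')$ for the other point of $A_i$ over $x$. For $j\ne i$,
we write $(x,y_j)$ and $(x,y_j')$ for the two points of $A_j$ over $x$. Wherever (ii) holds,
we label them so that $y_j$ is in the group of $y$ and $y_j'$ in that of $y'$. This labeling
is continuous, since the inequalities in (ii) are strict. The product
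$$N_j=(y_j-y)(y_j'-y)$$
does not depend on any labeling. It is a holomorphic function on the whole of $A_i$, and it
has no zeros because $A_i\cap A_j=\varnothing$.

\begin{lemma}\label{lem:winding}
All the layers of a band contain the same number $\rho\ge1$ of ramification points. For
$j\neq i$, the total winding number of $y_j-y$ along $\partial A_i$ is $-\rho$.
\end{lemma}

\begin{proof}
Let $\rho_i$ be the number of ramification points of $A_i$. It is positive, as $A_i$ is a
connected double cover of a disc. Since $C$ is nonsingular, $y$ is a local coordinate at these
points. Hence the holomorphic function $y'-y$ on $A_i$ has exactly $\rho_i$ zeros, all
simple. By (ii), we have $|y_j'-y'|<|y'-y|$ on $\partial A_i$. Thus $y_j'-y$ has the same
winding number $\rho_i$ as $y'-y$. The winding number of $N_j$ is zero, so that of $y_j-y$ is
$-\rho_i$.

The map $(x,y)\mapsto(x,y_j)$ is an orientation-preserving homeomorphism
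$\partial A_i\to\partial A_j$. Exchanging $i$ and $j$ only changes the sign of the function
$y_j-y$, so $\rho_i=\rho_j$.
\end{proof}

\begin{definition}\label{def:epsband}
Let $0<\eps\le1/20$. A band over $\Omega=\{|x|\le1\}$ is an \emph{$\eps$-band} if, over the
whole annulus $1/2\le|x|\le1$, its layers are unramified, condition (ii) holds, and
$$|y_j-y|<\eps\,|y'-y|\qquad\text{for all }(x,y)\in A_i\text{ and all }j\ne i.$$
\end{definition}

Each band comes with its own chart, so that its position and its size are arbitrary. Two
bands are called \emph{disjoint} if they are disjoint as subsets of $C$.

\begin{definition}\label{def:banded}
Let $C$ be real. A family $\mathcal O$ of ovals is \emph{$\eps$-banded} if there are pairwise
disjoint $\eps$-bands such that
\begin{enumerate}[label=(\roman*),leftmargin=21pt]
\item each layer meets at most one component of $\RR C$;
\item each oval $o\in\mathcal O$ carries two ramification points, each of them lying in a
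band which also meets an oval inside $o$.
\end{enumerate}
A family of nests of depth $a$ is \emph{banded} if each nest is contained in a band of order
$a$, with one oval on each layer, and if these bands are pairwise disjoint.
\end{definition}

Here are the two basic examples. Suppose that several nested ovals arise from a single oval of
a multiple curve, under a perturbation which does not vanish on that oval. Then there is an
$\eps$-band with $\rho=1$ around their leftmost points, and another one around their rightmost
points. Next, consider two circles $x^2+y^2=r_1^2$ and $x^2+y^2=r_2^2$, with $r_1>r_2>0$. Over
the disc $|x|\le L$ with $L$ large, they form an $\eps$-band with $\rho=2$, where $\eps$ is of
the order of $(r_1/L)^2$. The ratio $r_2/r_1$ is unrestricted, so a banded oval need not be
close to the oval inside it.

\subsection*{Ordered sums}

Let $c=(c_1\ge\dots\ge c_N\ge0)$. For real numbers $u_1,\dots,u_N$, with increasing
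rearrangement $u_{(1)}\le\dots\le u_{(N)}$, we set
$$[u_1,\dots,u_N]_c=\sum_k c_ku_{(k)}.$$

\begin{lemma}\label{lem:ordered}
If the $u_k$ are harmonic functions, then $[u_1,\dots,u_N]_c$ is superharmonic. If each $u_k$
is changed by at most $\delta$, then $[u_1,\dots,u_N]_c$ changes by at most
$\delta\sum_kc_k$.
\end{lemma}

\begin{proof}
By the rearrangement inequality, the ordered sum is the minimum of $\sum_kc_ku_{\pi(k)}$ over
all permutations $\pi$. Both claims follow.
\end{proof}

We will also use Jensen's formula, and the fact that a continuous function which is
superharmonic outside a finite set is superharmonic (see \cite{Ran95}). We normalize the
Laplacian so that $\Delta\log|z|$ is the unit mass at the origin.

\section{The nearest-neighbor measure of a plane curve}\label{sec:measure}

A \emph{weight} is a sequence $c=(1\ge c_1\ge\dots\ge c_{m-1}\ge0)$. We write $S=\sum_kc_k$.
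In a chart, let $d_1(p)\le\dots\le d_{m-1}(p)$ be the distances from $p\in C$ to its
neighbors, and define
$$U(p)=\sum_{k=1}^{m-1}c_k\log d_k(p).$$

\begin{proposition}\label{prop:measure}
There is a positive measure $\mu$ on $C$ such that $\Delta U=R-\mu$ in every chart. Its total
mass is $m(m-1-S)$.
\end{proposition}

\begin{proof}
Fix a chart. Away from the finitely many points which lie over critical values of $x$, the
neighbors of $p$ depend locally holomorphically on $p$, and are distinct from $p$. There, $U$
is superharmonic by Lemma~\ref{lem:ordered}.

Let $p_0$ be one of the remaining points, and let $e\ge1$ be its ramification index. Choose a
local coordinate $\zeta$ at $p_0$ with $x-x(p_0)=\zeta^e$. If $e>1$, then $dy/d\zeta\ne0$ at
$p_0$. For small $\zeta$, the $e-1$ nearest neighbors are the points $\omega\zeta$, where
$\omega^e=1$ and $\omega\ne1$. The distance to each of them is $|\zeta|$ times a positive
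continuous function. The distances to the other neighbors are positive and continuous. Hence
$$U-(c_1+\dots+c_{e-1})\log|\zeta|$$
extends continuously to $p_0$, and so it is superharmonic near $p_0$. As
$c_1+\dots+c_{e-1}\le e-1$, the measure $\mu=R-\Delta U$ is positive.

The change of chart \eqref{eq:chart} multiplies all the $d_k(p)$ by
$|\lambda/(\gamma x+\delta)|$. It therefore adds a harmonic function to $U$ on the common
domain, and $\mu$ is well defined on the whole of $C$. Finally, if $\tilde U$ corresponds to
the chart $(1/x,y/x)$, then $U=\tilde U+S\log|x|$ near infinity. On the compact surface $C$,
this gives
$$\Delta U=R-\mu-S\cdot D_\infty,$$
where $D_\infty$ is the divisor of poles of $x$, which has degree $m$. The left-hand side has
total mass zero, so $\mu(C)=m(m-1)-mS$.
\end{proof}

The superharmonicity of $\log d_1$ is a form of a classical theorem of Hartogs. It is akin to
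the positivity of the cotangent classes on the moduli space of pointed rational curves. What
matters here is the choice of the weight.

\section{Proving the inequalities}\label{sec:proof}

\subsection*{The mass of a band}

Note that a band of order $a$ can only exist if $2a\le m$. Given a weight $c$, we put
$$\sigma(a)=\sum_{k=a}^{2a-1}c_k-\sum_{k=1}^{a-1}c_k.$$

\begin{proposition}\label{prop:mass}
Let $A_i$ be a layer of an $\eps$-band of order $a$, with $\rho$ ramification points. Then
$$\mu(A_i)\ge\rho\,(1-\sigma(a))-6S\eps.$$
\end{proposition}

\begin{proof}
We compare $U$ with a function whose Laplacian is known to be smaller. For $(x,y)\in A_i$, let
$z_1,\dots,z_{m-2a}$ be the ordinates of those neighbors which do not belong to the band. They
lie on other components of $C\cap x^{-1}(\Omega)$, so they never coincide with $y$. Split the
weight into $c'=(c_1,\dots,c_{a-1})$ and $c''=(c_a,\dots,c_{m-1})$, and define on $A_i$
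$$\Psi=\Bigl[\Bigl(\log\Bigl|\frac{N_j}{y'-y}\Bigr|\Bigr)_{j\ne i}\Bigr]_{c'}
+\bigl[\underbrace{\log|y'-y|,\dots,\log|y'-y|}_{a\text{ times}},\,
(\log|z_l-y|)_l\bigr]_{c''}.$$

By Lemma~\ref{lem:ordered}, and since $\Psi$ is continuous where the $z_l$ collide, $\Psi$ is
superharmonic away from the ramification points of $A_i$. Near such a point, $y'-y$ has a
simple zero, and the $a$ copies of $\log|y'-y|$ are the smallest entries of the second
bracket. So $\Psi-\sigma(a)\log|y'-y|$ extends continuously there. We conclude that
\begin{equation}\label{eq:Psi}
\Delta\Psi\le\sigma(a)\,R\quad\text{on }A_i.
\end{equation}

Now suppose that $1/2\le|x|\le1$. The $a-1$ nearest neighbors of $(x,y)$ are the $y_j$, and
the other ones are $y'$, the $y_j'$ and the $z_l$. Definition~\ref{def:epsband}, applied at the
point $(x,y')$, gives
$$y_j'-y=(y'-y)(1+\theta_j),\qquad y_j-y=\frac{N_j}{(y'-y)(1+\theta_j)},\qquad|\theta_j|<\eps.$$
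Since $\eps\le1/20$, we have $\bigl|\log|1+\theta_j|\bigr|\le1.03\,\eps$. By
Lemma~\ref{lem:ordered},
\begin{equation}\label{eq:close}
|U-\Psi|\le1.03\,S\eps\quad\text{over }1/2\le|x|\le1.
\end{equation}

For a function $V$ on $A_i$, let $\overline V(r)$ be the mean over the circle $|x|=r$ of the
sum of the two values of $V$ above $x$. Jensen's formula reads
$$\overline V(1)-\overline V(1/2)=\int_{1/2}^1\Delta V\bigl(A_i\cap\{|x|\le r\}\bigr)\frac{dr}r.$$
All the ramification points of $A_i$ lie over $|x|<1/2$. Proposition~\ref{prop:measure} and
\eqref{eq:Psi} therefore give
$$\overline U(1)-\overline U(1/2)\ge(\rho-\mu(A_i))\log2,\qquad
\overline\Psi(1)-\overline\Psi(1/2)\le\sigma(a)\rho\log2.$$
By \eqref{eq:close}, the two left-hand sides differ by at most $4.12\,S\eps$. The claim
follows, because $4.12/\log2<6$.
\end{proof}

\subsection*{Counting ovals and nests}

The next statement concerns complex curves, and it is the main step.

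\begin{proposition}\label{prop:bands}
Consider pairwise disjoint $\eps$-bands of $C$. Let $a_s$ be the order of the $s$-th one, and
let $\rho_s$ be the number of ramification points on each of its layers. Then
$$3(1-8\eps)\sum_s\rho_s(a_s-1)\le(m-1)(m-2).$$
\end{proposition}

\begin{proof}
We take the weight
$$c_k=\frac{2}{k(k+1)}=\frac2k-\frac2{k+1}.$$
Then $S=2-2/m$, and Proposition~\ref{prop:measure} gives $\mu(C)=(m-1)(m-2)$. Moreover,
$$\sigma(a)=\frac1a-\Bigl(2-\frac2a\Bigr),\qquad\text{so that}\qquad
1-\sigma(a)=\frac{3(a-1)}a.$$
Bands of order one do not contribute to the sum. If $a\ge2$, then $1-\sigma(a)\ge3/2$ and
$6S\eps\le12\eps$. By Proposition~\ref{prop:mass}, each layer then has mass at least
$(1-8\eps)\cdot3\rho(a-1)/a$. It remains to add up these masses over the $a$ layers of each
band, and then over all the bands.
\end{proof}

\begin{theorem}\label{thm:main}
Let $C$ be a nonsingular real plane curve of degree $m$, and let $0<\eps\le1/20$. An
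$\eps$-banded family of ovals of $C$ has at most
$$\frac{1}{1-8\eps}\cdot\frac{(m-1)(m-2)}{6}$$
members.
\end{theorem}

\begin{proof}
Let $\mathcal O$ be such a family. On each of its ovals, mark the two ramification points
provided by Definition~\ref{def:banded}. Consider one of the bands, and assume that it
contains a marked point. Among the ovals which meet this band, let $o$ be one which contains
none of the others in its interior. A layer which meets $o$ meets no other oval. A marked
point on that layer would thus lie on $o$, and the band would meet an oval inside $o$,
contrary to our choice.

So each band has a layer without marked points, and it contains at most $\rho(a-1)$ of them.
This gives $2\,\#\mathcal O\le\sum_s\rho_s(a_s-1)$, and we conclude with
Proposition~\ref{prop:bands}.
\end{proof}

If $\eps\le1/(8m^2)$, then integrality improves this to $\#\mathcal O\le(m-1)(m-2)/6$, which
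is one third of the genus. For nests of a fixed depth, a different weight makes the
computation exact.

\begin{theorem}\label{thm:nests}
A banded family of nests of depth $a$ on a nonsingular real plane curve of degree $m$ has at
most $m(m-a)/(2a^2)$ members.
\end{theorem}

\begin{proof}
Here $a\le m$ is understood, and we take $c_k=1$ for $k<a$ and $c_k=0$ for $k\ge a$. Then
$\mu(C)=m(m-a)$. Let $A_i$ be a layer of one of the bands. Near $\partial A_i$, condition (ii)
of Definition~\ref{def:band} gives
$$U=\sum_{j\ne i}\log|y_j-y|.$$
By Green's formula, $\Delta U(A_i)$ is the sum of the winding numbers of the $y_j-y$. By
Lemma~\ref{lem:winding}, this sum is $-(a-1)\rho$, and hence $\mu(A_i)=a\rho$. The layer
contains an oval, whose leftmost and rightmost points are ramification points, so $\rho\ge2$.
Each of the bands therefore has mass at least $2a^2$.
\end{proof}

\section{Curves attaining the bounds}\label{sec:sharp}

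The curves below are obtained by iterating Wiman's construction, an idea which is due to
Orevkov \cite{Ore12}. We give the details because we need to keep track of the bands.

\begin{theorem}\label{thm:sharp}
Let $m=2^n$ with $n\ge1$, and let $0<\eps\le1/20$. There is an $M$-curve of degree $m$ with
exactly
$$\frac{(m-1)(m-2)}6-(m-n-1)$$
non-empty ovals, and they form an $\eps$-banded family.
\end{theorem}

\begin{proof}
We work in the standard affine plane, with $P$ on the line at infinity. By induction on $n$,
we construct a real polynomial $f$ of degree $m$, whose top-degree form is definite, such
that the projective curve $C=\{f=0\}$ has the following properties.
\begin{enumerate}[label=(\alph*),leftmargin=21pt]
\item It is a nonsingular $M$-curve. Its real part is a union of mutually exterior nests, one
of which is a single oval $B$.
\item There are disjoint closed arcs $I,J\subset B$ and real polynomials $u,w$ of degree $m$
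such that $u$ has $m^2$ distinct zeros in the interior of $I$, and $w$ has $m^2$ distinct
zeros in the interior of $J$.
\item Each nest other than $B$, of depth $a$, comes with two $\eps$-bands of order $a$. Their
layers are discs invariant under conjugation. In each of the two bands, each oval of the nest
contains the real arc of one layer. All these bands are pairwise disjoint.
\end{enumerate}
A layer as in (c) has a single ramification point, which must be real. So (c) implies that the
non-empty ovals form an $\eps$-banded family. For $n=1$, we take the unit circle, with
$u=(x-0.8)(x-0.9)$ and $w=(x+0.8)(x+0.9)$.

Assume that $f$ has been constructed. By B\'ezout's theorem, the zeros in (b) are simple, and
$u$ and $w$ have no other zeros on $C$. We may suppose that $u>0$ on $J$. Let $\hat w$ be the
sum of $w$ and a small non-zero constant. Then $w\hat w$ has $2m^2$ simple zeros in $J$, and
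it is positive on the rest of $\RR C$ outside $J$. For small $\delta>0$, the polynomial
$$h=u^2-\delta w\hat w$$
is positive on $\RR C$, except on $m^2$ short disjoint arcs around the zeros of $u$. The ends
of these arcs are all the $2m^2$ zeros of $h$ on $C$, and these zeros are simple. For small
$\tau>0$, the curve $C'$ defined by
$$f^2-\tau^2h=(f-\tau u)(f+\tau u)+\tau^2\delta w\hat w$$
is thus nonsingular. We check (a), (b) and (c) for $C'$.

Each oval of $C$ other than $B$ is doubled. Each of the $m^2$ arcs of $B\cap\{h>0\}$ gives one
oval, which is empty and lies in no other oval. The total number of ovals is
$$(m-1)(m-2)+m^2=\frac{(2m-1)(2m-2)}2+1.$$
This proves (a), where $B'$ is the oval coming from the arc which contains $J$.

Over $J$, the oval $B'$ has two disjoint arcs $J^+$ and $J^-$, on which $f$ is respectively
positive and negative. On $C'$, the polynomial $f\mp\tau u$ vanishes exactly where both it and
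$w\hat w$ do. This happens at $2m^2$ distinct points in the interior of $J^\pm$. For small
$\eta\ne0$, the two polynomials $(f\mp\tau u)(f\mp\tau u+\eta)$ then satisfy (b).

The layers of $C$ are discs which avoid $B$. So $h$ has a holomorphic square root on each of
them, which is real on the real arc. For small $\tau$, each layer splits into two invariant
layers of $C'$, given by $f=\pm\tau\sqrt h$. Definition~\ref{def:epsband} consists of strict
inequalities on a compact set, and the distance between the two copies of a point tends to
zero with $\tau$. Hence each $\eps$-band of order $a$ becomes an $\eps$-band of order $2a$.
These bands also survive a small displacement of $P$, so we may assume that $P$ lies on no
inflectional tangent of $C'$. The leftmost and rightmost points of each new oval are then
simple ramification points, and small discs around them are $\eps$-bands of order one. This
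proves (c).

Finally, a nest of depth $a$ gains $a$ non-empty ovals when it is doubled. So the number of
non-empty ovals increases by $(m-1)(m-2)/2$ at each step. In degree $m=2^n$, it is
$$\sum_{j=1}^{n-1}\frac{(2^j-1)(2^j-2)}2=\frac{(m-1)(m-2)}6-(m-n-1).\qedhere$$
\end{proof}

\begin{proposition}
Let $a\ge1$, $d=2^n$ and $m=ad$. There is a nonsingular real curve of degree $m$ with a banded
family of at least $d(d-7)/2$ nests of depth $a$. In particular, for fixed $a$, the leading
term in Theorem~\ref{thm:nests} is sharp.
\end{proposition}

\begin{proof}
Let $f=0$ be the $M$-curve of degree $d$ constructed above. Its $(d-1)(d-2)/2+1$ ovals each
carry at least two of the $d(d-1)$ ramification points, so at most $2d-4$ of them carry more.
Consider one of the other ovals, and a thin neighborhood $\Omega$ of its projection to the
$x$-line. The component over $\Omega$ which contains this oval is a double cover of $\Omega$.
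If the neighborhoods are thin enough, these components are pairwise disjoint. For small
$\tau>0$, each of them splits into a band of order $a$ of the curve
$\prod_{i=1}^a(f-i\tau)=0$, and this band contains a nest of depth $a$. A small generic
perturbation makes the curve nonsingular and preserves the bands.
\end{proof}

\section{Further comments}\label{sec:further}

\subsection*{Comparison with the classical bounds}

With $\eps=1/48$, Theorem~\ref{thm:main} gives $(m-1)(m-2)/5$. Suppose that a sequence of
curves had $m^2/4+o(m^2)$ non-empty ovals. Then, for every choice of $P$, every $1/48$-banded
family would miss asymptotically at least one fifth of them. For curves obtained by repeatedly
doubling a smooth curve, the constant $1/6$ can be read off from Harnack's inequality. What
Theorem~\ref{thm:main} adds is that the curve need not be close to any multiple curve. The
hypothesis is local, it may hold at a different scale for each oval, and it is uniform in $m$.

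Theorem~\ref{thm:nests} has a familiar counterpart for singular curves. A plane curve of degree
$m$ has at most about $m^2/(2a^2)$ isolated singular points of multiplicity $2a$, as one sees
with multiplier ideals and Nadel's vanishing theorem \cite[Chapters 9 and 10]{Laz04}. In this
count, a banded nest of depth $a$ behaves like such a point.

\subsection*{Arbitrary ovals}

We use the hypothesis to make sure that, along the boundary of a layer, the nearest neighbors
come from the same nest. If some other part of the curve comes closer, then $U$ no longer
records the winding numbers of Lemma~\ref{lem:winding}, and we have no useful lower bound for
the mass. We nonetheless expect the following.

\begin{conjecture}\label{conj}
A nonsingular real plane algebraic curve of degree $m$ has at most $(m-1)(m-2)/6$ non-empty
ovals. For $1\le a\le m$, it has at most $m(m-a)/(2a^2)$ mutually exterior nests of depth $a$.
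\end{conjecture}

The first statement follows from the inequalities of \cite{Arn71} and \cite{VZ92} when
$m\le10$. The second contains Hilbert's bound $a\le m/2$ on the depth of a nest.

\subsection*{Flexible curves on a hyperboloid}

Our proof is analytic, and it does not apply to flexible curves. Let $\CP^1\times\CP^1$ carry
the conjugation $(x,y)\mapsto(\bar x,\bar y)$. As in \cite[\S4]{SC}, a flexible curve there is
a closed connected oriented surface which is invariant under conjugation, has the homology
class and the genus of a nonsingular algebraic curve, and is tangent to a complex line at each
of its real points. The following example shows that even the simplest consequences of
B\'ezout's theorem can fail for such curves.

\begin{proposition}
Let $p,q\ge1$ be integers which are not both even. The flexible curves of bidegree $(p,q)$ on
the hyperboloid realize infinitely many real schemes up to isotopy.
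\end{proposition}

\begin{proof}
Let $C$ be a nonsingular real algebraic curve of this bidegree. We may assume that its degree
over the first factor is odd. Then $\RR C$ has a component of class $(\alpha,\beta)$ in
$H_1(\RP^1\times\RP^1;\mathbf Z)$, with $\alpha\ne0$. Consider
$$\gamma(x)=\frac1{1+x^2}\begin{pmatrix}1-x^2&-2x\\2x&1-x^2\end{pmatrix}\in SL_2(\CC).$$
The group $SL_2(\CC)$ is simply connected. So we can modify $\gamma$ near $x=\pm i$ to obtain a
smooth map on $\CP^1$ which satisfies $\gamma(\bar x)=\overline{\gamma(x)}$. The diffeomorphism
$\Phi(x,y)=(x,\gamma(x)y)$ commutes with conjugation, and it is holomorphic near the real
torus. It acts trivially on $H_2$, because $\pi_2(SL_2(\CC))=0$. Hence $\Phi^k(C)$ is a
flexible curve of bidegree $(p,q)$ for every $k$. Along $\RP^1$, the matrix $\gamma(x)$ runs
once through $SO(2)$. The real part of $\Phi^k(C)$ therefore has a component of class
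$(\alpha,\beta\pm2k\alpha)$, and these classes are distinct.
\end{proof}

Thus the bounds on $\alpha$ and $\beta$ which are recalled in \cite[\S4]{SC} are valid for
algebraic curves, but not for all flexible ones. The argument given there only needs the parity
of these numbers. The curves $\Phi^k(C)$ differ from $C$ by a diffeomorphism of the ambient
space, so they say nothing about nests. We do not know whether Conjecture~\ref{conj} can fail
for smooth flexible curves in the plane.

\end{document}
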